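\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\operatorname{past}}
\newcommand{\fu}{\operatorname{fut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Sw}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
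\newcommand{\Y}{\mathcal Y}
\newcommand{\Cl}{\mathfrak N}

\title{Learning Noisy Shallow Quantum Circuits\\ from Local Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum circuits of constant depth can be learned in polynomial time when their gates are unitary. We show that they can also be learned when every gate is noisy. The gates may be arbitrary two-qubit channels, placed between arbitrary unknown pairs of qubits. We assume only that each gate is invertible as a linear map, with a bounded inverse. This covers all weak noise, and depolarizing, dephasing or damping noise at any fixed rate below one. From $O(n^2\eps^{-2}\log n)$ experiments with product inputs and single-qubit measurements, a polynomial time algorithm reconstructs the $n$-qubit channel to diamond distance $\eps$, together with a map that cancels it to the same accuracy.

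The output is a constant-depth circuit of trace-preserving maps, which need not be completely positive. On graphs of bounded degree and treewidth we also recover a physical circuit of the original depth. Without invertibility, even depth two on a line is as hard as learning parity with noise. Finally, we prove that the mixed states prepared by these circuits are robustly determined by marginals of constant size on every architecture, and we learn them in polynomial time on lattices. No decay of conditional mutual information is assumed.
\end{abstract}

\section{Introduction}

We study how to recover a noisy quantum circuit of constant depth from samples of its inputs and outputs. Such circuits are the standard model of present quantum devices, and describing the channel that a device applies is the first step in certifying it or cancelling its errors. Huang, \emph{et al} \cite{HLB} solved the problem for unitary circuits, and pointed out that their guarantee is lost when the device is noisy. With a constant error rate per gate, a typical run contains a linear number of faults, so the noisy problem is not a small perturbation of the unitary one.

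\subsection{Our Results}

Call a gate $\lambda$-\emph{nonsingular} if it has a linear inverse of diamond norm at most $1/\lambda$. The inverse need not be a physical operation. Our main result, Theorem~\ref{t:main}, is an algorithm that learns any depth $d$ circuit of $\lambda$-nonsingular gates to diamond distance $\eps$. It is told neither the architecture, nor the intended gates, nor the form of the noise. For fixed $d$ it runs in time polynomial in $n$, $1/\eps$ and $1/\lambda$. For fixed $d$ and $\lambda$ it uses $O(n^2\eps^{-2}\log n)$ samples, which is the bound obtained from the same data in the noiseless case \cite{HLB}.

Two consequences follow. In polynomial time one can test whether two such devices are equal or far apart in diamond distance (Corollary~\ref{c:test}). If the noisy gates come from a known finite set, then $O(\log n)$ samples give exact recovery, and this is optimal (Corollary~\ref{c:finite}).

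Some condition on the gates is needed. Theorem~\ref{t:hard} shows that with singular gates, testing and learning are hard for depth two on a line, assuming that learning parity with noise is hard. Proposition~\ref{p:noise} shows that our condition holds for the usual noise models, and for \emph{every} circuit of channels after a small random perturbation.

In Section~\ref{s:states} we observe only the state that the circuit prepares from $|0^n\rangle$. Theorem~\ref{t:unique} shows that marginals of constant size determine this state in trace distance, within the class, on any architecture. Theorem~\ref{t:lattice} learns it in polynomial time on lattices of any fixed dimension.

The circuits returned by Theorems~\ref{t:main} and~\ref{t:lattice} consist of trace-preserving maps that may fail to be completely positive. Maps of this kind are the ones used in error cancellation \cite{TBG}, and they cannot be avoided when describing the inverse of a noisy channel. For the channel itself one would also like a physical circuit. We obtain one in polynomial time for bounded treewidth (Theorem~\ref{t:proper}), but not in general.

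\subsection{Related Work}

The closest results are those of Huang, \emph{et al} \cite{HLB}, Liu and Wild \cite{LW}, and Hu, \emph{et al} \cite{Hu}. The table lists what each one learns, under which assumption, and what it returns.

\medskip
\noindent
{\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
{\bf Method} & \cite{HLB} & \cite{LW} & \cite{Hu} & {\bf Thm.~\ref{t:main}} & {\bf Thm.~\ref{t:lattice}}\\ \hline\hline
Object & channel & channel & state & channel & state\\ \hline
Noise allowed & no & yes & yes & yes & yes\\ \hline
Geometry & any, unknown & line & lattice & any, unknown & lattice\\ \hline
Assumption & unitary & Markov & loc.\ reversible & nonsingular & nonsingular\\ \hline
Output & unitaries & Choi state & channels & linear maps & linear maps\\ \hline
\end{tabular}}
\medskip

The algorithm of \cite{HLB} rests on an identity of Arrighi, Nesme and Werner \cite{ANW}, which writes $U\otimes U^\dagger$ as a product of swaps and conjugated swaps. We use this ``sewing'' identity for superoperators. Two points then need new arguments. First, for a unitary the conjugated swaps are determined by the evolution of single-qubit observables. For a channel they are not, since those observables do not see correlations in the noise. Second, the exact product of the conjugated swaps can now have exponentially large norm, so the usual telescoping bound on the error fails. Lemmas~\ref{l:test} and~\ref{l:sew} deal with these two points.

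Liu and Wild \cite{LW} reconstruct one-dimensional channels whose Choi states have exponentially decaying conditional mutual information. They expect this property for weakly noisy shallow circuits. Hu, \emph{et al} \cite{Hu} ask whether mixed states prepared by shallow channel circuits can be learned. They prove this on lattices when each gate can be undone, on the state at hand, by a local \emph{channel}. Their result and Theorem~\ref{t:lattice} are incomparable: they return a physical circuit, while our hypothesis concerns single gates and no intermediate state. Theorem~\ref{t:lattice} uses the covering method that Landau and Liu \cite{LL} and Kim, Kim and Ranard \cite{KKR} developed for pure states. For pure states, determination by marginals is also known \cite{YW}.

Other guarantees for noisy systems concern Pauli channels with a Gibbs error distribution \cite{RF}, noisy random circuits \cite{Li}, evolution under a fixed Lindbladian \cite{LTW}, and replacement noise that breaks a state into small clusters \cite{Frag}. Tensor network error mitigation \cite{FLRG} builds an inverse from a noise model that has already been characterized.

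Several further ideas are borrowed. The contrast between nonsingular models, which are learnable, and singular ones, which encode noisy parities, is due to Mossel and Roch \cite{MR} for hidden Markov models and phylogenies. The parity encoding goes back to Kearns, \emph{et al} \cite{KMR}. Trying every candidate neighborhood and testing it against all small sets is the method of Bresler, Mossel and Sly \cite{BMS} for Markov random fields. Recovery maps that are linear but not positive appear in \cite{BGCP,CZH}.

\section{Preliminaries}

Let $V=\{1,\dots,n\}$ be a set of qubits. A \emph{map} is a Hermiticity-preserving linear map on operators, and a \emph{channel} is a completely positive trace-preserving map. A map is \emph{supported} on $S$ if it is the tensor product of a map on $S$ with the identity. We write $Z_S$ for the partial trace of an operator $Z$ over the qubits outside $S$, and $\|\A\|$ for the diamond norm. This norm is submultiplicative, is unchanged by adding idle qubits, equals $1$ on channels, and satisfies $\|\A Z\|_1\le\|\A\|\|Z\|_1$.

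For $a\in\{0,1,2,3\}^V$ let $P_a$ be the corresponding Pauli string. Let $\supp a$ be the set of nonzero coordinates of $a$, and $|a|$ its size. The \emph{entries} of a map are the real numbers
\[
\A_{ab}=2^{-n}\Tr[P_a\,\A(P_b)].
\]
Composition is matrix multiplication, and $\A$ preserves the trace exactly when its row $a=0$ is $(1,0,\dots,0)$. Put $|\A|_\infty=\max_{a,b}|\A_{ab}|$. On $s$ qubits, each matrix unit $Z\mapsto2^{-s}P_a\Tr[P_bZ]$ has diamond norm $1$. So a map supported on $s$ qubits satisfies
\begin{equation}\label{e:norms}
|\A|_\infty\le\|\A\|\le16^s|\A|_\infty .
\end{equation}

\begin{definition}
Let $d\ge1$ and $0<\lambda\le1$. A \emph{linear circuit} with parameters $(d,\lambda)$ is a composition of $d$ layers of gates. The gates of a layer act on disjoint sets of one or two qubits. Each gate $\G$ is an invertible trace-preserving map with $\|\G\|,\|\G^{-1}\|\le1/\lambda$. We write $\Cl(d,\lambda)$ for the class of those circuits whose gates are all channels.
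\end{definition}

The unknown device is a member of $\Cl(d,\lambda)$. General linear circuits are useful because the inverse of a linear circuit is a linear circuit with the same parameters. Throughout,
\[
K=2^d,\qquad L=\lambda^{-2K},
\]
and $C,C_0,C_1,\dots$ denote quantities of size $(2/\lambda)^{2^{O(d)}}$. The value of $C$ may change from line to line.

For $S\subseteq V$, let $\pa(S)$ be the set of inputs joined to an output in $S$ by a directed path of wires and gates. Let $\fu(S)$ be the set of outputs reached in this way from an input in $S$. Both sets contain $S$ and have at most $K|S|$ elements. Also $j\in\pa(i)$ if and only if $i\in\fu(j)$. Inverting the circuit exchanges $\pa$ and $\fu$.

\begin{lemma}\label{l:cone}
Let $\N$ be a linear circuit and let $|S|\le s$.
\begin{enumerate}
\item[(a)] If $\A$ is supported on $S$, then $\N^{-1}\A\N$ is supported on $\pa(S)$ and $\N\A\N^{-1}$ is supported on $\fu(S)$. Both have norm at most $L^s\|\A\|$.
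\item[(b)] For every operator $Z$ we have $\|(\N Z)_S\|_1\le L^s\|Z_{\pa(S)}\|_1$.
\item[(c)] If $\supp a\subseteq S$, then $|\N_{ab}|\le L^s$, and $\N_{ab}=0$ unless $\supp b\subseteq\pa(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\N_S$ be the subcircuit of gates that have a directed path to an output in $S$. It is supported on $\pa(S)$ and has at most $(1+2+\dots+2^{d-1})s<Ks$ gates. Hence $\N_S$ and $\N_S^{-1}$ have norm at most $\lambda^{-Ks}$. Every predecessor of a gate of $\N_S$ is in $\N_S$. So $\N=\N'\N_S$, where $\N'$ is invertible, preserves the trace, and is supported outside $S$. It follows that $\N^{-1}\A\N=\N_S^{-1}\A\N_S$ and $(\N Z)_S=(\N_SZ)_S$. These identities give (b), (c) and the first half of (a). For the second half apply the first to $\N^{-1}$.
\end{proof}

A \emph{sample} from a channel $\N$ is the record of the following experiment, as in \cite{HLB}. For each qubit $j$ choose $\alpha_j,\beta_j\in\{1,2,3\}$ and $x_j\in\{\pm1\}$ uniformly and independently. Prepare $\bigotimes_j(I+x_jP_{\alpha_j})/2$ and apply $\N$. Then measure $P_{\beta_j}$ on qubit $j$, with outcome $y_j$.

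\begin{lemma}\label{l:est}
From $m\ge2\cdot3^{4w}\gamma^{-2}\log(2(4n)^{2w}/\delta)$ samples one can estimate all entries $\N_{ab}$ with $|a|,|b|\le w$ to within $\gamma$, with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Consider the statistic
\[
\prod_{j\in\supp a}3y_j\mathbf 1[\beta_j=a_j]\ \cdot\prod_{j\in\supp b}3x_j\mathbf 1[\alpha_j=b_j].
\]
Given the input state $\rho$, the first product has mean $\Tr[P_a\N(\rho)]$. The second product times $\rho$ has mean $2^{-n}P_b$. So the statistic has mean $\N_{ab}$, and it is bounded by $3^{2w}$. Apply Hoeffding's inequality and a union bound over at most $(4n)^{2w}$ pairs.
\end{proof}

\section{Lower Bound for Singular Gates}

We first show that shallowness alone is not enough. The \emph{learning parity with noise} (LPN) assumption concerns independent classical pairs $(x,b)$, with $x$ uniform in $\mathbb F_2^\ell$. In one case $b$ is an independent uniform bit. In the other, $b=\langle s,x\rangle+e$ for a fixed random secret $s$, where $e$ is an independent bit that equals $1$ with probability $1/4$. The assumption is that no polynomial time quantum algorithm is correct in both cases with probability $2/3$. Let $\T$ denote the completely depolarizing channel.

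\begin{theorem}\label{t:hard}
Let $\N$ be an unknown depth two circuit of arbitrary channels on a line. Under the LPN assumption, no polynomial time quantum algorithm with query access to $\N$ can do either of the following with probability $9/10$:
\begin{enumerate}
\item[(a)] decide whether $\N=\T$ or $\|\N-\T\|\ge1/2$;
\item[(b)] output a map $\widehat\N$ with $\|\widehat\N-\N\|\le1/100$, in a form that allows the numbers $\widehat p(y)=\langle y|\widehat\N(I/2^n)|y\rangle$ to be computed in polynomial time.
\end{enumerate}
\end{theorem}

\begin{remark}
For nonsingular gates we solve both tasks below. Task (a) is Corollary~\ref{c:test}. For task (b), the gates returned by Theorem~\ref{t:main} on a line act on intervals of bounded length, so $\widehat p(y)$ is a product of matrices of bounded size.
\end{remark}

\begin{proof}
Let $n=2\ell+2$. For $1\le j\le\ell+1$, the first layer discards qubits $2j-1,2j$ and writes the same uniform bit $z_j$ on both. For $1\le j\le\ell$, the second layer measures qubits $2j,2j+1$. It writes $z_j+z_{j+1}$ on qubit $2j+s_j$ and a fresh uniform bit on the other one. It also flips qubit $n$ with probability $1/4$. The resulting channel $\N_s$ ignores its input and returns a string $y$. The first $n-1$ bits of $y$ are uniform, and
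\[
y_1+\sum_{j=1}^{\ell}y_{2j+s_j}+y_n=e .
\]
Thus $2^np(y)\in\{1/2,3/2\}$ for every $y$, and $\|\N_s-\T\|\ge1/2$.

Given a pair $(x,b)$, choose $y_1,u_1,\dots,u_\ell$ uniformly and set
\[
y_{2j}=u_j,\qquad y_{2j+1}=u_j+x_j,\qquad y_n=y_1+\sum_ju_j+b .
\]
Discarding the input and preparing $|y\rangle$ simulates one query to $\N_s$ in the parity case, and one query to $\T$ in the uniform case. This proves (a).

For (b), run the learner, draw a uniform $y$, and answer ``parity'' if $|2^n\widehat p(y)-1|>1/4$. When the learner succeeds, the mean of $2^n|\widehat p(y)-p(y)|$ is at most $1/100$. By Markov's inequality the answer is then wrong with probability at most $1/25$.
\end{proof}

\section{Reconstruction}

Fix $\N\in\Cl(d,\lambda)$. For a qubit $i$ and $s,t\in\{0,1,2,3\}$, let $\E^i_{st}$ be the map on qubit $i$ that sends $P_t$ to $P_s$ and the other three Pauli matrices to zero. The objects we learn are
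\[
\X^i_{st}=\N^{-1}\E^i_{st}\N .
\]
By Lemma~\ref{l:cone}, $\X^i_{st}$ is supported on $\pa(i)$ and has norm at most $L$. It depends only on the channel $\N$ and not on its decomposition into gates. Estimates for different qubits therefore never need to be reconciled with each other.

\subsection{A Local Test}

The map $\X^i_{st}$ is the unique solution of the linear equation $\E^i_{st}\N=\N\X$. This equation has $16^n$ entries. The next lemma shows that for a candidate of small support it is enough to check the entries of low weight.

\begin{lemma}\label{l:test}
If $\Y$ is supported on a set $S$ with $|S|\le r$, then
\[
|\Y|_\infty\le(4^KL)^r\max\big\{|(\N\Y)_{ab}|:\ \supp a\subseteq\fu(S),\ \supp b\subseteq S\big\}.
\]
\end{lemma}

\begin{proof}
The maximum defining $|\Y|_\infty$ is attained at strings $c,b$ supported in $S$. For these,
\[
\Y_{cb}=\sum_a(\N^{-1})_{ca}(\N\Y)_{ab}.
\]
By Lemma~\ref{l:cone}(c) for $\N^{-1}$, only strings $a$ supported in $\fu(S)$ contribute. There are at most $4^{Kr}$ of them, and each has $|(\N^{-1})_{ca}|\le L^r$.
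\end{proof}

\subsection{Stable Sewing}

Add a second register $V'=\{1',\dots,n'\}$. Write $\N_1=\N\otimes\id$ and $\N_2=\id\otimes\N$, and let $\Tr_1,\Tr_2$ trace out $V,V'$ respectively. The channel that swaps $i$ and $i'$ is $\Sw_i=\sum_{s,t}\E^i_{st}\otimes\E^{i'}_{ts}$. Put $\Sw=\prod_i\Sw_i$ and
\begin{equation}\label{e:W}
\W_i=\N_1^{-1}\Sw_i\N_1=\sum_{s,t}\X^i_{st}\otimes\E^{i'}_{ts}.
\end{equation}
The $\W_i$ commute, and their product $\N_1^{-1}\Sw\N_1$ sends $\rho\otimes\rho'$ to $\N^{-1}(\rho')\otimes\N(\rho)$. Let $\tau=I/2^n$. For any map $\widehat\W$ on the two registers we define
\begin{equation}\label{e:out}
\widehat\N(\rho)=\Tr_1\widehat\W(\rho\otimes\tau),\qquad
\widehat\J(\rho)=\Tr_2\widehat\W(\tau\otimes\rho).
\end{equation}
For $\widehat\W=\prod_i\W_i$ these are exactly $\N$ and $\N^{-1}$. Although $\|\N^{-1}\|$ may be exponential in $n$, local errors in the factors only add up.

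\begin{lemma}\label{l:sew}
Suppose that for each $i$ the map $\widehat\W_i-\W_i$ is supported on at most $3K$ qubits and has norm at most $\eta$. Let $\widehat\W$ be the product of the $\widehat\W_i$ in any order. Then
\[
\|\widehat\N-\N\|,\quad\|\N\widehat\J-\id\|,\quad\|\widehat\J\N-\id\|
\]
are all at most $\theta=(1+L^{9K^2}\eta)^n-1$.
\end{lemma}

\begin{proof}
Let $\D_i=\N_1(\widehat\W_i-\W_i)\N_1^{-1}$. By Lemma~\ref{l:cone}(a), $\D_i$ is supported on at most $3K^2$ qubits and $\|\D_i\|\le L^{3K}\eta$. We have
\[
\widehat\W=\N_1^{-1}\widehat\Sw\N_1,\qquad\text{where }\ \widehat\Sw=\prod_i(\Sw_i+\D_i).
\]
Each $\Sw_i$ has norm $1$, so expanding the product gives $\|\widehat\Sw-\Sw\|\le\theta$.

Since $\N^{-1}$ preserves the trace, $\Tr_1\N_1^{-1}=\Tr_1$. This removes the only large factor:
\[
\widehat\N(\rho)=\Tr_1\widehat\Sw\big(\N(\rho)\otimes\tau\big).
\]
Similarly $\N\widehat\J(\rho)=\Tr_2\widehat\Sw(\N(\tau)\otimes\rho)$. In both formulas every operation other than $\widehat\Sw$ is a channel. Replacing $\widehat\Sw$ by $\Sw$ gives $\N(\rho)$ and $\rho$ respectively, which proves the first two bounds.

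For the third, write $\Sw_i+\D_i=\Sw_i(\id+\Sw_i\D_i)$ and move all the leading swaps to the left. This gives $\widehat\Sw=\Sw\prod_i(\id+\D_i')$, where $\D_i'$ is $\Sw_i\D_i$ conjugated by some of the swaps. Thus $\|\D_i'\|\le L^{3K}\eta$, and $\D_i'$ is supported on at most $3K^2+2\le6K^2$ qubits. The linear circuit $\M=\N_1\N_2$ has depth $d$ and commutes with $\Sw$. Therefore
\[
\M^{-1}\widehat\Sw\M=\Sw\prod_i(\id+\M^{-1}\D_i'\M),
\]
and by Lemma~\ref{l:cone}(a) this is within $\theta$ of $\Sw$. Finally $\Tr_2\N_2^{-1}=\Tr_2$, so
\[
\widehat\J\N(\rho)=\Tr_2\,\M^{-1}\widehat\Sw\M(\tau\otimes\rho).
\]
Since $\Tr_2\Sw(\tau\otimes\rho)=\rho$, the third bound follows.
\end{proof}

\subsection{Reconstruction with Unknown Architecture}

\begin{theorem}\label{t:main}
Let $\eps,\delta\in(0,1/2]$. There is a classical algorithm that is given $d$, $\lambda$ and
\[
m=Cn^2\eps^{-2}\log(n/\delta)
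\]
samples from an unknown $\N\in\Cl(d,\lambda)$, and outputs a circuit $\widehat\W$ on $2n$ qubits. With probability at least $1-\delta$, this circuit has at most $K^2$ layers of trace-preserving maps, each acting on at most $K+1$ qubits, and the maps \eqref{e:out} satisfy
\[
\|\widehat\N-\N\|\le\eps,\qquad\|\widehat\J\N-\id\|\le\eps,\qquad\|\N\widehat\J-\id\|\le\eps .
\]
The running time is $Cn^{O(K^2)}\eps^{-2}\log(1/\delta)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{l:est} to obtain numbers $M_{ab}$ with
\begin{equation}\label{e:est}
|M_{ab}-\N_{ab}|\le\gamma\qquad\text{for all }|a|,|b|\le3K^2,
\end{equation}
where $\gamma$ is chosen below. The rest of the argument is deterministic and uses only \eqref{e:est}.

\emph{Step 1: search.} Fix $i,s,t$ and write $\E=\E^i_{st}$, $\X^*=\X^i_{st}$ and $B=1+4^KL$. For each candidate set $U\subseteq V$ with $|U|\le K$, look for a map $\X$ supported on $U$ such that
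\begin{equation}\label{e:lp}
|\X|_\infty\le L,\qquad|(\E M-M\X)_{ab}|\le B\gamma\quad\text{for all }|a|,|b|\le2K^2 .
\end{equation}
This is a linear program in at most $16^K$ variables. The number $(\E M)_{ab}$ is zero or a single entry of $M$. The number $(M\X)_{ab}$ is a sum of at most $4^K$ entries of $M$, with coefficients bounded by $L$. All the strings involved have weight at most $2K^2+K\le3K^2$. Hence replacing $M$ by $\N$ changes each tested quantity by at most $B\gamma$.

Since $\E\N=\N\X^*$, the program is feasible for $U=\pa(i)$. The algorithm takes any solution $\X$ for any feasible $U$. Now $\N(\X^*-\X)=\E\N-\N\X$, and the entries of this map with $|a|,|b|\le2K^2$ are at most $2B\gamma$ in absolute value. The map $\X^*-\X$ is supported on $U\cup\pa(i)$, which has at most $2K$ elements. Lemma~\ref{l:test} gives
\begin{equation}\label{e:eta0}
|\X-\X^*|_\infty\le\eta_0:=2B(4^KL)^{2K}\gamma .
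\end{equation}

\emph{Step 2: pruning.} The set $U$ may contain irrelevant qubits, which we remove in order to bound the depth. For a qubit $j$ define
\[
(\pi_j\A)_{ab}=\mathbf 1[a_j=b_j]\cdot\frac14\sum_{u=0}^3\A_{a^{j\to u},\,b^{j\to u}},
\]
where $a^{j\to u}$ is $a$ with coordinate $j$ set to $u$. The $\pi_j$ are commuting projections and do not increase $|\cdot|_\infty$. The image of $\pi_j$ consists of the maps supported outside $j$. Let
\[
U_0=\{j\in U:\ |\X-\pi_j\X|_\infty\le2\eta_0\},\qquad
\widehat\X^i_{st}=\Big(\prod_{j\in U_0}\pi_j\Big)\X .
\]
If $j\in U\setminus\pa(i)$ then $\pi_j\X^*=\X^*$, so $j\in U_0$ by \eqref{e:eta0}. Hence $\widehat\X^i_{st}$ is supported on $U\setminus U_0\subseteq\pa(i)$. Applying the projections one at a time gives
\[
|\widehat\X^i_{st}-\X^i_{st}|_\infty\le(2K+1)\eta_0 .
\]

\emph{Step 3: sewing.} Form $\sum_{s,t}\widehat\X^i_{st}\otimes\E^{i'}_{ts}$ as a matrix on its support, and replace its top row by $(1,0,\dots,0)$. Call the resulting trace-preserving map $\widehat\W_i$. Because $\W_i$ preserves the trace, the replacement changes each entry by at most $(2K+1)\eta_0$. Thus
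\begin{equation}\label{e:West}
|\widehat\W_i-\W_i|_\infty\le2(2K+1)\eta_0\le C\gamma ,
\end{equation}
and both maps are supported on $\pa(i)\cup\{i'\}$. Each qubit lies in $\pa(i)$ for at most $K$ values of $i$. So each $\widehat\W_i$ overlaps fewer than $K^2$ others, and a greedy coloring arranges them in $K^2$ layers. Let $\widehat\W$ be the resulting circuit.

By \eqref{e:norms}, \eqref{e:West} and Lemma~\ref{l:sew}, the three errors are at most $(1+C\gamma)^n-1$. Hence there is a $C_0$ such that
\begin{equation}\label{e:det}
\text{\eqref{e:est} and }C_0n\gamma\le1\quad\Longrightarrow\quad\text{all three errors are at most }C_0n\gamma .
\end{equation}
Taking $\gamma=\eps/(C_0n)$ in Lemma~\ref{l:est} gives the stated number of samples.

For the running time, there are $n^{O(K^2)}$ entries to estimate, each an average of $m$ terms. There are $O(n^{K+1})$ linear programs, each with at most $16^K$ variables and $n^{O(K^2)}$ constraints.
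\end{proof}

\begin{remark}
The output can be used in two ways. Its gates preserve the trace and its depth is constant. So the evolution of any observable on $O(\log n)$ qubits, under $\widehat\N$ or $\widehat\J$, can be computed classically in polynomial time.

It can also be run by quasi-probability sampling \cite{TBG}. Suppose each gate of $\N$ is within $p\le1/2$ of a unitary channel. Then $\widehat\W_i$ is within $O_d(p+\eps/n)$ of a unitary channel, so the negative eigenvalues of its Choi matrix are of at most this size. Hence $\widehat\W_i=(1+t)\A-t\T$ for a channel $\A$ and some $t=O_d(p+\eps/n)$, where $\T$ acts on the support of $\widehat\W_i$. The total sampling overhead is $e^{O_d(pn+1)}$.
\end{remark}

The first consequence does not depend on how a channel is represented.

\begin{corollary}\label{c:test}
Any $\N,\N'\in\Cl(d,\lambda)$, possibly with different architectures, satisfy
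\[
\|\N-\N'\|\le2C_0n\max_{|a|,|b|\le3K^2}|\N_{ab}-\N'_{ab}| .
\]
Given samples from both, one can decide whether $\N=\N'$ or $\|\N-\N'\|\ge\eps$ within the sample and time bounds of Theorem~\ref{t:main}.
\end{corollary}

\begin{proof}
Let $\gamma>0$ be any upper bound on the maximum. If $C_0n\gamma>1$ then $\|\N-\N'\|\le2<2C_0n\gamma$. Otherwise run the algorithm on $M=\N'$. Condition \eqref{e:est} holds for both channels, so by \eqref{e:det} the output is within $C_0n\gamma$ of both. This proves the inequality. For the test, estimate the entries of both channels to within $\eps/(10C_0n)$. Answer ``equal'' if corresponding estimates all differ by at most $\eps/(4C_0n)$.
\end{proof}

\begin{corollary}\label{c:finite}
Fix $d$ and a finite set of invertible one- and two-qubit channels. If the gates of $\N$ come from this set, then $O(\log(n/\delta))$ samples and polynomial time suffice to recover $\N$ and $\N^{-1}$ exactly, with probability $1-\delta$. In general $\Omega(\log n)$ samples are needed.
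\end{corollary}

\begin{proof}
Each $\X^i_{st}$ is determined by fewer than $K$ gates on at most $K$ qubits. Its entries therefore lie in a finite set that does not depend on $n$. For a small enough constant $\gamma$, rounding the entries of $\X$ in \eqref{e:eta0} recovers $\X^i_{st}$, and hence $\W_i$.

The lower bound is a counting argument, as in \cite{BMS}. Let $n$ be even and let $\N$ be a layer of swaps on a uniformly random perfect matching. Once the random settings are fixed, $m$ samples have at most $2^{nm}$ outcomes. The probability of success is at most $2^{nm}/(n-1)!!$, which tends to zero for $m\le\frac13\log_2n$.
\end{proof}

\subsection{Non-singularity of Noise Models}

Unitary gates are $1$-nonsingular, and the parameters $\lambda$ multiply when channels are composed. The next proposition therefore covers the usual models of a noisy gate.

\begin{proposition}\label{p:noise}
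Let $\G$ be a channel on one or two qubits.
\begin{enumerate}
\item[(a)] If $\G$ is within diamond distance $p<1$ of a unitary channel, it is $(1-p)$-nonsingular.
\item[(b)] Suppose $\G=(1-q)\id+q\A$, where $q<1$ and $\A$ is a channel with $\A^2=\A$, such as complete depolarization, dephasing or reset. Then $\G$ is $\frac{1-q}{1+q}$-nonsingular.
\item[(c)] If $\G=e^{\mathcal L}$ for a Lindbladian $\mathcal L$, as for amplitude damping, it is $e^{-\|\mathcal L\|}$-nonsingular.
\item[(d)] Let $\G$ be arbitrary, let $\kappa,\beta\in(0,1]$, and let $t$ be uniform in $[0,\kappa]$. With probability at least $1-\beta$, the channel $(1-t)\G+t\,\id$ is $c(\kappa\beta)^{16}$-nonsingular, where $c>0$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from the Neumann series. The inverse is $(\id-q\A)/(1-q)$ in (b) and $e^{-\mathcal L}$ in (c).

For (d), let $f(t)$ be the determinant of the matrix of $(1-t)\G+t\,\id$. It is a polynomial of degree at most $16$ with $f(1)=1$. So $f(t)=\prod_z(t-z)/(1-z)$, where the product is over its complex roots. With probability at least $1-\beta$, every root satisfies $|t-z|\ge\kappa\beta/32$. Since $|1-z|\le1+|t-z|$, we then have $|f(t)|\ge(\kappa\beta/64)^{16}$. The entries of a channel are bounded by $1$. Cramer's rule and \eqref{e:norms} bound the norm of the inverse by $256\cdot15!/|f(t)|$.
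\end{proof}

Now take any depth $d$ circuit of channels and perturb each gate as in (d), with $\beta=\delta/(dn)$. With probability $1-\delta$, the perturbed circuit lies in $\Cl(d,\lambda)$ with $1/\lambda$ polynomial in $n/(\kappa\delta)$. So all constant-depth circuits of channels are learnable in smoothed polynomial time.

\subsection{Physical Circuits for Graphs of Bounded Treewidth}

Lemma~\ref{l:sew} reduces the search for a physical model of the device to a problem with local constraints. On suitable graphs this problem can be solved directly.

\begin{theorem}\label{t:proper}
Suppose the two-qubit gates of $\N\in\Cl(d,\lambda)$ lie on edges of a known graph $H$ of maximum degree $\Delta$, given with a tree decomposition of width $w$. From $Cn^2\eps^{-2}\log(n/\delta)$ samples one can find, with probability $1-\delta$, a circuit $\N'\in\Cl(d,\lambda/2)$ on $H$ with $\|\N'-\N\|\le\eps$. For fixed $d,\Delta,w$ the running time is polynomial in $n$, $1/\eps$, $1/\lambda$ and $\log(1/\delta)$.
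\end{theorem}

\begin{proof}
Let $\eta=\eps/(C_1n)$ with $C_1$ large. By \eqref{e:West} we can find maps with $|\widehat\W_i-\W_i|_\infty\le\eta$. For a circuit $\N'$ let $\W_i'$ be defined as in \eqref{e:W}. We look for $\N'$ with
\begin{equation}\label{e:csp}
|\W_i'-\widehat\W_i|_\infty\le2\eta\qquad\text{for all }i .
\end{equation}
For any solution, $\W_i'-\W_i$ is supported on at most $2K+1\le3K$ qubits and has norm at most $3\cdot16^{3K}\eta$. Sewing the $\W_i'$ gives exactly $\N'$. So Lemma~\ref{l:sew} yields $\|\N'-\N\|\le\eps$.

Take a $\xi$-net of the one- and two-qubit channels, of size $\xi^{-O(1)}$, and keep its $(\lambda/2)$-nonsingular members. If $\xi\le\lambda/4$, a channel within $\xi$ of a gate of $\N$ is $(3\lambda/4)$-nonsingular, so it is kept. Its inverse is within $2\xi/\lambda^2$ of the inverse of that gate. Since $\W_i$ involves fewer than $K$ gates and their inverses, rounding all gates to the net changes $\W_i$ by at most $C\xi$. For $\xi=\eta/C$ the system \eqref{e:csp} therefore has a solution with gates in the net.

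Give each vertex a variable that lists its partner, if any, and its gate in each layer. Consistency of these lists is a constraint on the edges of $H$. The $i$th constraint of \eqref{e:csp} involves only the variables within distance $d$ of $i$. Replace each bag of the tree decomposition by its $d$-neighborhood. The result is a tree decomposition with bags of size at most $(w+1)(\Delta+1)^d$, and every constraint lies in a bag. Dynamic programming finds a solution in time $(Cn/\eps)^{O((w+1)(\Delta+1)^d)}$.
\end{proof}

\section{Observing Only the Output State}\label{s:states}

Suppose now that the input cannot be varied. We receive copies of $\rho=\N(\omega)$, where $\omega=|0^n\rangle\langle0^n|$. Write $\R_S$ for the channel that resets the qubits of $S$ to $|0\rangle$. The following lemma takes the place of Lemma~\ref{l:test}. It says that a local linear relation which nearly holds on a marginal holds on the whole state, up to a small \emph{local} correction.

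\begin{lemma}\label{l:rel}
Let $\M$ be a linear circuit with parameters $(d,\lambda)$ and let $\sigma=\M(\omega)$. Let $\Y$ be supported on $S$ with $|S|\le s$, and put $T=\fu(\pa(S))$. There is a map $\D$ supported on $T$ such that
\[
\Y\sigma=\D\sigma,\qquad\|\D\|\le L^{2Ks}\|(\Y\sigma)_T\|_1 .
\]
\end{lemma}

\begin{proof}
The map $\M^{-1}\Y\M$ is supported on $A=\pa(S)$, and $\omega$ is a product state. Hence $\M^{-1}\Y\sigma=Z\otimes\omega_{V\setminus A}$ for an operator $Z$ on $A$. Lemma~\ref{l:cone}(b) for $\M^{-1}$ gives $\|Z\|_1\le L^{Ks}\|(\Y\sigma)_T\|_1$. Let $\A$ trace out $A$ and put $Z$ in its place, so that $\|\A\|=\|Z\|_1$. Then $\D=\M\A\M^{-1}$ satisfies $\D\sigma=\M\A\omega=\Y\sigma$. Its support and norm are bounded by Lemma~\ref{l:cone}(a).
\end{proof}

\subsection{Identifiability on Every Architecture}

In the proof of Theorem~\ref{t:hard}, the output of $\N_s$ agrees with the maximally mixed state on every set of $n/2$ qubits, although the two states are far apart. Nonsingular gates cannot hide information in this way.

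\begin{theorem}\label{t:unique}
Let $\rho=\N(\omega)$ and $\rho'=\N'(\omega)$, where $\N,\N'\in\Cl(d,\lambda)$ have arbitrary architectures. Then
\[
\|\rho-\rho'\|_1\le Cn\max_{|T|\le K^5}\|\rho_T-\rho'_T\|_1 .
\]
\end{theorem}

\begin{remark}
By estimating these marginals one can test in polynomial time whether two such states are equal or $\eps$-far, using $Cn^2\eps^{-2}\log n$ copies and single-qubit measurements.
\end{remark}

\begin{proof}
Let $\gamma$ be the maximum. The linear circuit $\M=\N^{-1}\N'$ has parameters $(2d,\lambda)$. Put $\sigma=\M(\omega)$. Since $\rho'-\rho=\N(\sigma-\omega)$ and $\N$ is a channel, it suffices to bound $\|\sigma-\omega\|_1$.

For a qubit $v$ let $T_v=\fu(\pa(v))$, with the cones taken in $\M$. Then $v\in T_v$ and $|T_v|\le K^4$, and $u\in T_v$ if and only if $v\in T_u$. Lemma~\ref{l:cone}(b), applied to $\sigma-\omega=\N^{-1}(\rho'-\rho)$, gives $\|(\sigma-\omega)_{T_v}\|_1\le C\gamma$. Let $\Q_v=\id-\R_{\{v\}}$. Since $\Q_v\omega=0$ and $\|\Q_v\|\le2$, we get $\|(\Q_v\sigma)_{T_v}\|_1\le C\gamma$. Lemma~\ref{l:rel} now gives maps $\D_v$ supported on $T_v$ with
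\begin{equation}\label{e:Dv}
\Q_v\sigma=\D_v\sigma,\qquad\|\D_v\|\le C\gamma .
\end{equation}

Expanding $\id=\prod_v(\R_{\{v\}}+\Q_v)$ and using $\R_V\sigma=\omega$, we have
\[
\sigma-\omega=\sum_{S\ne\emptyset}\sigma^S,\qquad\sigma^S=\R_{V\setminus S}\prod_{v\in S}\Q_v\,\sigma .
\]
For each $S$ choose a maximal subset $I\subseteq S$ for which the sets $T_v$, $v\in I$, are pairwise disjoint. Let $I^*$ be the set of qubits $u$ such that $T_u$ meets $T_v$ for some $v\in I$. Then $|I^*|\le K^8|I|$. The set $I^*$ contains $T_v$ for every $v\in I$, and by maximality it contains $S$.

Maps with disjoint supports commute, so \eqref{e:Dv} can be applied to the elements of $I$ one after another. The resets outside $I^*$ commute with all the other maps and can be applied first. This gives
\[
\sigma^S=\R_{I^*\setminus S}\prod_{v\in S\setminus I}\Q_v\prod_{v\in I}\D_v\,\big(\sigma_{I^*}\otimes\omega_{V\setminus I^*}\big).
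\]
Lemma~\ref{l:cone}(b) for $\M$ gives $\|\sigma_{I^*}\|_1\le C^{|I|}$, and the maps $\Q_v$ contribute a factor of at most $2^{K^8|I|}$. Hence $\|\sigma^S\|_1\le(C\gamma)^{|I|}$. Each $I$ arises from at most $2^{K^8|I|}$ sets $S$, so
\[
\|\sigma-\omega\|_1\le\sum_{I\ne\emptyset}(C_2\gamma)^{|I|}=(1+C_2\gamma)^n-1 .
\]
If $C_2n\gamma\le1$ this is at most $2C_2n\gamma$. Otherwise the theorem follows from $\|\rho-\rho'\|_1\le2$.
\end{proof}

\subsection{Reconstruction on Lattices}

\begin{theorem}\label{t:lattice}
Fix $d$, $\lambda$ and $D$. Let $V\subset\mathbb Z^D$ be known, and let $\rho=\N(\omega)$ for an unknown $\N\in\Cl(d,\lambda)$ with nearest-neighbor gates. There is a polynomial time algorithm that makes single-qubit measurements on $O(n^2\eps^{-2}\log(n/\delta))$ copies of $\rho$ and outputs a circuit $\V$ with the following properties. It has $D+1$ layers of trace-preserving maps on regions of bounded diameter, and $\|\V(\omega)-\rho\|_1\le\eps$ with probability at least $1-\delta$.
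\end{theorem}

\begin{proof}
In this proof all implied constants depend on $d,\lambda,D$. Distances are in $\ell_\infty$, and $B[t]$ is the set of points of $V$ within distance $t$ of $B$.

\emph{The cover.} Let $R=2dD$ and $h=2(R+4d)+1$. For $0\le j\le D$, delete from $\mathbb Z^D$ every point that has a coordinate within $4d$ of $jh+(D+1)h\mathbb Z$. What remains is a union of cubes. Call their nonempty intersections with $V$ the \emph{blocks of color} $j$. For blocks $B$ of one color, the sets $B[4d]$ are disjoint. Each coordinate of a point $v$ is within $R+4d$ of exactly one multiple of $h$, and there are $D$ coordinates and $D+1$ colors. So for some color, $\{v\}[R]$ lies inside a block of that color.

\emph{The local maps.} Estimate each marginal $\rho_{B[4d]}$ by a Hermitian operator $\widehat\rho_B$, to within $\gamma$ in trace norm. As in Lemma~\ref{l:est}, this takes $O(\gamma^{-2}\log(n/\delta))$ copies. For each block we look for a trace-preserving map $\V_B$ on $B[2d]$ such that, for suitable constants $c_1,c_2$,
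\begin{enumerate}
\item[(i)] $|\V_B|_\infty\le c_1$;
\item[(ii)] $(\V_B)_{ab}=0$ unless $\supp b\subseteq(\supp a)[2d]\setminus B$;
\item[(iii)] $|\Tr[P_a(\V_B-\id)\widehat\rho_B]|\le c_2\gamma$ for all $a$ supported in $B[4d]$.
\end{enumerate}
This is a linear program of bounded size. We check that $\N\R_{\pa(B)}\N^{-1}$ is a solution. By Lemma~\ref{l:cone}(a) it is supported on $B[2d]$ and satisfies (i). It fixes $\rho$, which gives (iii). For (ii), a nonzero term
\[
\N_{ac}\,(\R_{\pa(B)})_{cc'}\,(\N^{-1})_{c'b}
\]
requires $\supp c\subseteq\pa(\supp a)$, $\supp c'\subseteq\supp c\setminus\pa(B)$ and $\supp b\subseteq\fu(\supp c')$. The last set lies in $(\supp a)[2d]$ and misses $B$.

The algorithm takes any solution for each block. Layer $j$ of $\V$ is the product of the $\V_B$ over the blocks of color $j$, and layer $0$ is applied first.

\emph{The circuit forgets its input.} Suppose $\V_{ab}\ne0$ and $v_0\in\supp b$. Applying (ii) to the layers in turn gives points $v_0,\dots,v_D$ such that $v_j$ lies in no block of color $j$, and consecutive points are within distance $2d$. All these points lie in $\{v_0\}[R]$, which contradicts the covering property. So $\V_{ab}=0$ for $b\ne0$. This means that $\V(Z)$ depends only on $\Tr Z$, and in particular $\V(\omega)=\V(\rho)$.

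\emph{The circuit nearly fixes $\rho$.} By (i) and (iii), the marginal of $(\V_B-\id)\rho$ on $B[4d]$ has trace norm $O(\gamma)$. Lemma~\ref{l:rel} gives a map $\D_B$ supported on $B[4d]$ with $\|\D_B\|=O(\gamma)$ and $(\V_B-\id)\rho=\D_B\rho$. The map $\V_B^\circ=\V_B-\D_B$ therefore fixes $\rho$ exactly. It is supported on $B[4d]$ and has norm $O(1)$.

Substitute $\V_B=\V_B^\circ+\D_B$ and expand $\V(\rho)$ according to the set $F$ of blocks at which $\D_B$ is chosen. Call a block $B$ \emph{affected} if $B\in F$, or if $B[4d]$ meets $B'[4d]$ for an affected block $B'$ of an earlier layer. There are $O(|F|)$ affected blocks. The maps of the other blocks can be applied first, and they fix $\rho$. So the term of $F$ has trace norm at most $(c_3\gamma)^{|F|}$, and the term of $F=\emptyset$ is $\rho$. There are at most $(D+1)n$ blocks, whence
\[
\|\V(\omega)-\rho\|_1=\|\V(\rho)-\rho\|_1\le(1+c_3\gamma)^{(D+1)n}-1 .
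\]
Taking $\gamma$ to be a small multiple of $\eps/n$ completes the proof. The running time is that of estimating $O(n)$ marginals and solving $O(n)$ linear programs, all of bounded size.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether the output of Theorem~\ref{t:main} can be turned, in polynomial time, into a polynomial size circuit of channels on every architecture. We also do not know whether Theorem~\ref{t:lattice} extends to all architectures, which to our knowledge is open even for unitary gates.
\end{remark}

\end{document}
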